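# Robust Analysis in Stochastic Simulation: Short Proofs of the Convergence and Discretization Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Worst-case bounds on a simulation output can be computed by sampling support points for the input distributions and optimizing their weights with Frank-Wolfe stochastic approximation (FWSA). We give a short proof of the main convergence result for this scheme, the local rate theorem of Ghosh and Lam. A linear perturbation of the objective shows that their hypotheses force the minimizer to be sharp. The noisy subproblems therefore return the exact minimizer after finitely many steps, and from then on the iterates are given by a formula. This yields their bounds with the noise terms removed and with one assumption fewer. It also gives the exact rate $k^{-a}$ for step sizes $a/k$. We include short proofs of their almost sure convergence and randomized discretization theorems.

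## 1. Introduction

The output of a stochastic simulation depends on input distributions that are seldom known exactly. One way to measure the resulting error is to describe what is known about the $i$-th input by a set $\mathcal U^i$ of distributions, and to compute

$$\min_{P^i\in\mathcal U^i,\ i=1,\dots,m} Z(P^1,\dots,P^m)\qquad\text{and}\qquad\max_{P^i\in\mathcal U^i,\ i=1,\dots,m} Z(P^1,\dots,P^m),\tag{1}$$

where $Z$ is the performance measure. These problems are infinite-dimensional and generally non-convex, and $Z$ is accessible only through simulation.

Ghosh and Lam (2019), hereafter GL, solve (1) by restricting each input to randomly sampled support points and running FWSA on the weights. They bound the discretization error (their Theorem 1) and prove almost sure convergence (their Theorem 4). Their main result on the algorithm is a local convergence rate (their Theorem 5 and Corollary 1). Numbering refers to the revised arXiv version. This paper reproves these results without using any lemma from GL.

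### 1.1. Our Contributions

Our first contribution (Section 5.2) concerns the rate theorem. GL derive a nonlinear recursion for the Frank-Wolfe gap, control two families of error events, and keep the gap small by induction. They then solve the recursion in three regimes and sum the result to bound the objective. We show that no recursion for the gap is needed. Under their hypotheses, the linear subproblem has the same solution $\mathbf p^*$ for all nearby gradients. Eventually FWSA just moves along a fixed segment toward $\mathbf p^*$, and both rate bounds follow from one inequality for the derivative of $Z$ on that segment.

Second (Section 5.1), we obtain the almost sure convergence used in this argument by summing a descent inequality along each sample path, with no martingale convergence theorem.

Third (Section 3), we prove the discretization theorem by bounding the probability that randomly drawn indices repeat. This replaces GL's Taylor expansion in the input measures and their analysis of degenerate kernels of every order.

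### 1.2. Literature Review

Three lines of work are relevant. The first is the analysis of the Frank-Wolfe method (Frank and Wolfe 1956). The algorithm, gradient estimator and descent inequality used here are those of GL, whose convergence proof adapts Blum (1954). We know of no other proof of their rate theorem. Reddi et al. (2016) and Yu et al. (2024) obtain non-convex stochastic rates under different assumptions. Wirth et al. (2023) prove the rate $O(k^{-\ell})$ for steps $\ell/(k+\ell)$ in deterministic convex problems under a growth condition related to our Assumption 4. Pokutta (2026) studies a local condition that involves higher powers of the displacement. Our pathwise summation is standard, being the deterministic case of the argument of Robbins and Siegmund (1971).

The second line concerns sharp minima. Their stability under perturbation, and the resulting finite termination of algorithms including the conditional gradient method, are classical (Dunn 1979, Polyak 1987, Burke and Ferris 1993). Shapiro and Homem-de-Mello (2000) use sharpness to show that sampled problems eventually have the exact solution. Law et al. (2022) study stochastic approximation, including a Frank-Wolfe scheme, for objectives that grow linearly near the optimum. Deriving an error bound by minimizing a perturbed objective is also a known device (Ekeland 1974, Azé and Corvellec 2004). What we add is that GL's hypotheses already imply sharpness, and that their theorem follows quickly from it.

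The third line concerns sampled supports. We use the same importance weights as GL, and Goeva et al. (2016) give a related guarantee for model calibration. Counting repeated indices is a standard technique for U- and V-statistics (Hoeffding 1948, Serfling 1980).

## 2. Formulation and Assumptions

There are $m$ independent input models. Model $i$ supplies a vector $\mathbf X^i$ of $T^i$ i.i.d. variates with law $P^i$. With $\mathbf X=(\mathbf X^1,\dots,\mathbf X^m)$, the performance measure is

$$Z(P^1,\dots,P^m)=E_{P^1,\dots,P^m}[h(\mathbf X)].$$

Throughout, $|h|\le M$ and $T=\max_iT^i$. The true inputs are $P_0^i$, and $Z_0=Z(P_0^1,\dots,P_0^m)$. The uncertainty sets are of two types:

1. *Moment constraints:* $E_{P^i}[f_l^i]\le\mu_l^i$ for $l=1,\dots,s^i$.
2. *Divergence neighborhoods:* $d_\phi(P^i,P_b^i)=E_{P_b^i}[\phi(dP^i/dP_b^i)]\le\eta^i$, where $P_b^i$ is a baseline and $\phi$ is convex with $\phi(1)=0$.

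## 3. Performance Guarantees and Discretization Strategy

For each $i$, draw $n^i=nw^i$ points $y_1^i,\dots,y_{n^i}^i$ from a distribution $Q^i$, where $w^i>0$ is fixed and all draws are independent. Let $\hat Z_*$ and $\hat Z^*$ be the optimal values in (1) when each $\mathcal U^i$ is replaced by the set $\hat{\mathcal U}^i$ defined below.

**Theorem 1 (GL, Theorem 1).** *Suppose that $P_0^i\ll Q^i$ and that $L^i=dP_0^i/dQ^i$ is essentially bounded. Suppose also that each input falls under one of the following cases.*

1. *$\hat{\mathcal U}^i$ consists of the distributions on the sampled points that satisfy the moment constraints. For all $l$, $E_{P_0^i}|f_l^i|<\infty$ and $E_{P_0^i}[f_l^i]<\mu_l^i$.*

2. *$P_0^i\ll P_b^i\ll Q^i$ and $\hat{\mathcal U}^i=\{P:d_\phi(P,\hat P_b^i)\le\eta^i\}$, where $\hat P_b^i$ gives $y_j^i$ a weight proportional to $L_b^i(y_j^i)$, with $L_b^i=dP_b^i/dQ^i$. Moreover $E_{P_b^i}|\phi(dP_0^i/dP_b^i)|<\infty$ and $d_\phi(P_0^i,P_b^i)<\eta^i$. For some constant $C_\phi$, all $t\ge0$ and all $s$ in a neighborhood of $1$,*
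$$|\phi(st)-\phi(t)|\le C_\phi|s-1|\,(1+|\phi(t)|).\tag{2}$$

*Then there are random variables $\Delta_n=O_p(1/\sqrt n)$ such that*
$$\mathbb P(\hat Z_*\le Z_0+\Delta_n\le\hat Z^*)\to1.$$

All proofs are in the Appendix. The remaining sections do not depend on Theorem 1.

## 4. Gradient Estimation and Frank-Wolfe Stochastic Approximation

Now fix the support points. The decision variable is the vector $\mathbf p=(p_j^i)$ of all $N=\sum_in^i$ weights. It lies in a product $\mathcal P$ of $m$ simplices, whose Euclidean diameter is at most $\sqrt{2m}$. The feasible set $\hat{\mathcal U}=\prod_i\hat{\mathcal U}^i$ is taken to be compact and convex, and we treat minimization only.

The function $Z(\mathbf p)$ is a polynomial. Let $K>0$ bound the operator norm of its Hessian on $\hat{\mathcal U}$, so that $\nabla Z$ is $K$-Lipschitz there. The derivative of $Z$ toward a point mass at $y_j^i$ is

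$$\psi_j^i(\mathbf p)=\frac{\partial Z}{\partial p_j^i}(\mathbf p)-\sum_lp_l^i\frac{\partial Z}{\partial p_l^i}(\mathbf p).$$

The subtracted term does not depend on $j$, so, with $'$ denoting transpose,

$$\boldsymbol\psi(\mathbf p)'(\mathbf x-\mathbf y)=\nabla Z(\mathbf p)'(\mathbf x-\mathbf y)\qquad\text{for }\mathbf x,\mathbf y\in\mathcal P.\tag{3}$$

Let $\chi_j^i$ count the variates in $\mathbf X^i$ that equal $y_j^i$.

**Algorithm (FWSA).** Start from $\mathbf p_1\in\hat{\mathcal U}$ with $\delta=\min_{i,j}p_{1,j}^i>0$. Given step sizes $\epsilon_k\in[0,1)$ and sample sizes $R_k$, iteration $k$ proceeds as follows.

1. Simulate $R_k$ independent paths under $\mathbf p_k$. Average $h(\mathbf X)(\chi_j^i/p_{k,j}^i-T^i)$ over them to obtain the $(i,j)$ entry of $\hat{\boldsymbol\psi}_k$.
2. Choose $\hat{\mathbf q}_k\in\operatorname{argmin}_{\mathbf y\in\hat{\mathcal U}}\hat{\boldsymbol\psi}_k'\mathbf y$.
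3. Set $\mathbf p_{k+1}=(1-\epsilon_k)\mathbf p_k+\epsilon_k\hat{\mathbf q}_k$.

Write $\mathbf e_k=\hat{\boldsymbol\psi}_k-\boldsymbol\psi(\mathbf p_k)$ and $\pi_k=\prod_{j<k}(1-\epsilon_j)$. The following estimate, due to GL, is the only probabilistic input to the analysis of the algorithm.

**Lemma 1.** $E\|\mathbf e_k\|^2\le M^2TN/(\delta R_k\pi_k)$.

## 5. Theoretical Guarantees of FWSA

For $\mathbf p\in\hat{\mathcal U}$, choose a minimizer $\mathbf q(\mathbf p)$ of $\boldsymbol\psi(\mathbf p)'\mathbf y$ over $\mathbf y\in\hat{\mathcal U}$. The Frank-Wolfe gap is

$$g(\mathbf p)=\max_{\mathbf y\in\hat{\mathcal U}}\boldsymbol\psi(\mathbf p)'(\mathbf p-\mathbf y)=\nabla Z(\mathbf p)'(\mathbf p-\mathbf q(\mathbf p)).$$

It is nonnegative and continuous, and it vanishes at every minimizer of $Z$.

### 5.1. Almost Sure Convergence

**Assumption 1.** $\sum_k\epsilon_k=\infty$ and $\sum_k\epsilon_k^2<\infty$.

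**Assumption 2.** $\sum_k\epsilon_k/\sqrt{R_k\pi_k}<\infty$.

**Assumption 3.** The gap $g$ has exactly one zero $\mathbf p^*$ in $\hat{\mathcal U}$.

These are GL's first three assumptions. Under Assumption 3, $\mathbf p^*$ is the unique minimizer of $Z$.

**Theorem 2 (GL, Theorem 4).** *Under Assumptions 1 and 2, $Z(\mathbf p_k)$ converges almost surely to a point of $\{Z(\mathbf p):g(\mathbf p)=0\}$. If Assumption 3 also holds, then $\mathbf p_k\to\mathbf p^*$ almost surely.*

### 5.2. Local Convergence Rate

GL impose three further hypotheses:

- The subproblem solution is $L$-Lipschitz in the cost vector near $\boldsymbol\psi(\mathbf p^*)$.
- $g(\mathbf p)\ge c\|\boldsymbol\psi(\mathbf p)\|\,\|\mathbf q(\mathbf p)-\mathbf p\|$ on $\hat{\mathcal U}$, for some $c>0$.
- $\|\boldsymbol\psi(\mathbf p)\|>\tau$ on $\hat{\mathcal U}$, for some $\tau>0$.

We drop the first. From the other two we keep only the following consequence, which holds with $\kappa=c\tau$.

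**Assumption 4.** There is $\kappa>0$ such that $g(\mathbf p)\ge\kappa\|\mathbf q(\mathbf p)-\mathbf p\|$ for all $\mathbf p\in\hat{\mathcal U}$.

The key step is deterministic.

**Lemma 2.** *Under Assumptions 3 and 4, the following hold for all $\mathbf p,\mathbf y\in\hat{\mathcal U}$ and $\mathbf e\in\mathbb R^N$.*

1. *$\nabla Z(\mathbf p^*)'(\mathbf y-\mathbf p^*)\ge\kappa\|\mathbf y-\mathbf p^*\|$.*
2. *If $K\|\mathbf p-\mathbf p^*\|+\|\mathbf e\|<\kappa$, then $\mathbf p^*$ is the only minimizer over $\hat{\mathcal U}$ of the linear function with cost vector $\boldsymbol\psi(\mathbf p)+\mathbf e$.*
3. *If $Kg(\mathbf p)<\kappa^2$, then $\|\mathbf p-\mathbf p^*\|\le g(\mathbf p)/\kappa$.*

By part 2, a small gradient error near $\mathbf p^*$ has no effect on the update. This leads to the main result.

**Theorem 3.** *Let Assumptions 3 and 4 hold. For $k>a$, let $\epsilon_k=a/k$ and $R_k\ge bk^\beta$, where $a,b>0$ and $\beta>a+1$. Fix $\nu,\vartheta,C>0$ with*

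$$\frac{K\nu}{\kappa^2}+\frac\vartheta\kappa<1,\qquad C\le a\Big(1-\frac{K\nu}{\kappa^2}\Big).\tag{4}$$

*Call an integer $k_0>a$ admissible if $g(\mathbf p_{k_0})\le\nu$ and $\|\mathbf e_k\|\le\vartheta$ for all $k\ge k_0$.*

1. *Almost surely, every sufficiently large $k_0$ is admissible.*
2. *If $k_0$ is admissible and $A=g(\mathbf p_{k_0})k_0^C$, then for all $k\ge k_0$ we have $\hat{\mathbf q}_k=\mathbf p^*$ and*
$$g(\mathbf p_k)\le\frac A{k^C},\qquad Z(\mathbf p_k)-Z(\mathbf p^*)\le\frac{aA}{Ck^C}.\tag{5}$$
3. *Almost surely, either $\mathbf p_k=\mathbf p^*$ for all large $k$, or both quantities in (5) are of exact order $k^{-a}$.*

GL's formulation involves further constants $\gamma,\varrho>0$ and $\rho>1$, a failure probability $\alpha\in(0,1)$, and a list of conditions on $k_0$ that we reproduce in the Appendix. It requires $\beta>\rho a+2\gamma+2$ and takes

$$C=a(1-\omega),\qquad\omega=\frac{2KL\vartheta}\kappa+\frac{2K\nu}{\kappa^2}<1,\qquad\kappa=c\tau.$$

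With the same $A$, their bounds for $k\ge k_0$ are

$$g(\mathbf p_k)\le\frac A{k^C}+B_k,\qquad Z(\mathbf p_k)-Z(\mathbf p^*)\le\frac{a^2K}{k-1}+\frac{aA}{C(k-1)^C}+F_k.\tag{6}$$

Here $B_k$ and $F_k$ are explicit nonnegative noise terms of order $k^{-\min(\gamma,C)}$, with an extra logarithm when $\gamma=C$. Thus (5) implies (6), even with $B_k$ and $F_k$ deleted.

**Corollary 1 (GL, Theorem 5 and Corollary 1).** *Assume GL's hypotheses, and take $\nu,\vartheta>0$ small enough that $\omega<1$ and $\vartheta\le\kappa/2$. Then:*

1. *Almost surely, every sufficiently large $k_0$ satisfies GL's conditions, $g(\mathbf p_{k_0})\le\nu$, and (6).*
2. *For any fixed $k_0$ satisfying those conditions, outside an event of probability less than $\alpha$, the inequality $g(\mathbf p_{k_0})\le\nu$ implies (6).*

Some remarks follow.

1. GL's theorem also writes $g(\mathbf p_{k_0})>0$. Their proof sets the zero case aside as trivial, and their corollary allows it. It cannot be excluded, for example when $\hat{\mathcal U}$ is a single point. In that case the iterates stay at $\mathbf p^*$.

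2. With $R_k=\lceil bk^\beta\rceil$, the number $W$ of replications used in $k$ iterations has order $k^{\beta+1}$. For $\beta=a+1+\zeta$ with $\zeta>0$, Theorem 3 gives an optimality gap of $O(W^{-a/(a+2+\zeta)})$. For $a=1$ the exponent is close to $1/3$, whereas GL's optimized exponent is close to $1/6$. The implied constant depends on the sample path.

3. GL's hypotheses can be met. For example, $Z(\mathbf p)=p_2$ on the two-point simplex satisfies them with $c=1/\sqrt2$ and $\tau=1/2$. They are restrictive, however, since by Lemma 2 the tangent cone of $\hat{\mathcal U}$ at $\mathbf p^*$ contains no line. In particular, they fail for a Kullback-Leibler ball of positive radius on three or more points whenever $\mathbf p^*>\mathbf 0$.

4. We take $\mathbf p_1$ feasible, as GL's proofs implicitly do. A note at the end of the Appendix covers an infeasible start.

## 6. Conclusion

The hypotheses of GL's rate theorem make the minimizer sharp, so FWSA eventually becomes a deterministic contraction toward it. The rate bounds then reduce to a one-variable calculation. This argument says nothing about rates at smooth boundary points of divergence balls, which lie outside those hypotheses and need a separate analysis.

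## Appendix. Technical Proofs

**Proof of Theorem 1.** Let $\tilde P^i$ give $y_j^i$ a weight proportional to $L^i(y_j^i)$, and set $\Delta_n=Z(\tilde P^1,\dots,\tilde P^m)-Z_0$. It suffices to show that each $\tilde P^i$ is feasible with probability tending to one, and that $\Delta_n=O_p(1/\sqrt n)$. The sample means $\bar L^i$ and $\bar L_b^i$ of $L^i$ and $L_b^i$ tend to $1$ by the law of large numbers.

*Feasibility.* We omit the index $i$. In Case 1, the law of large numbers gives $E_{\tilde P}[f_l]\to E_{P_0}[f_l]<\mu_l$. In Case 2, put $\ell=dP_0/dP_b$. Since $L=\ell L_b$, we have $d\tilde P/d\hat P_b=s\ell$ with $s=\bar L_b/\bar L\to1$. By (2) and the law of large numbers,

$$d_\phi(\tilde P,\hat P_b)=E_{\hat P_b}[\phi(\ell)]+O(|s-1|)\big(1+E_{\hat P_b}|\phi(\ell)|\big)\to d_\phi(P_0,P_b)<\eta.$$

*Error.* Define

$$H(\mathbf x)=(h(\mathbf x)-Z_0)\prod_{i,t}L^i(x_t^i).$$

It is essentially bounded by $\Lambda=2M\prod_i\|L^i\|_\infty^{T^i}$. It has mean zero when the $x_t^i$ are independent with laws $Q^i$.

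Form two paths $\mathbf Y$ and $\tilde{\mathbf Y}$ by filling each position $(i,t)$ with $y_J^i$, using a fresh uniform index $J\in\{1,\dots,n^i\}$ every time. Let $V$ be the conditional mean of $H(\mathbf Y)$ given the support points. Then

$$V=\Delta_n\prod_i(\bar L^i)^{T^i},\qquad E[V^2]=E[H(\mathbf Y)H(\tilde{\mathbf Y})].$$

Now condition on the indices instead. If for every $i$ the $2T^i$ indices drawn for model $i$ are distinct, all entries of the two paths are independent with laws $Q^i$. The conditional mean of the product is then zero. A union bound over pairs of indices therefore gives

$$E[V^2]\le\Lambda^2\sum_i\binom{2T^i}{2}\frac1{n^i}=O(1/n).$$

Since $\bar L^i\to1$, it follows that $\Delta_n=O_p(1/\sqrt n)$. ∎

**Proof of Lemma 1.** The probability of a path is $\prod_{i,j}(p_j^i)^{\chi_j^i}$. Differentiating the finite sum that defines $Z$ gives $p_j^i\,\partial Z/\partial p_j^i=E_{\mathbf p}[h\chi_j^i]$. Since $\sum_j\chi_j^i=T^i$, for $\mathbf p>\mathbf 0$ we get

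$$\psi_j^i(\mathbf p)=E_{\mathbf p}\big[h(\mathbf X)(\chi_j^i/p_j^i-T^i)\big].$$

So the estimator is unbiased given $\mathbf p_k$. As $\chi_j^i$ is binomial with parameters $T^i$ and $p_j^i$, one replication has second moment at most $M^2T/p_j^i$. The update rule gives $p_{k,j}^i\ge\delta\pi_k$. Divide by $R_k$ and sum over the $N$ coordinates. ∎

**Proof of Theorem 2.** The choice of $\hat{\mathbf q}_k$ gives $(\boldsymbol\psi(\mathbf p_k)+\mathbf e_k)'(\hat{\mathbf q}_k-\mathbf q(\mathbf p_k))\le0$. By (3),

$$\nabla Z(\mathbf p_k)'(\hat{\mathbf q}_k-\mathbf p_k)\le-g(\mathbf p_k)+\sqrt{2m}\,\|\mathbf e_k\|.$$

Taylor's theorem then yields

$$Z(\mathbf p_{k+1})\le Z(\mathbf p_k)-\epsilon_kg(\mathbf p_k)+r_k,\qquad r_k=\sqrt{2m}\,\epsilon_k\|\mathbf e_k\|+mK\epsilon_k^2.\tag{7}$$

By Lemma 1 and Assumptions 1 and 2, $\sum_kE[r_k]<\infty$. Hence $\sum_kr_k<\infty$ almost surely. Fix a sample path on which this holds.

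The sequence $Z(\mathbf p_k)-\sum_{j<k}r_j$ is nonincreasing and bounded below, so $Z(\mathbf p_k)$ converges. Summing (7) gives $\sum_k\epsilon_kg(\mathbf p_k)<\infty$, so $\liminf_kg(\mathbf p_k)=0$. By compactness, a subsequence of $\mathbf p_k$ converges to a zero $\bar{\mathbf p}$ of $g$. Thus $Z(\mathbf p_k)\to Z(\bar{\mathbf p})$.

Under Assumption 3, $\bar{\mathbf p}=\mathbf p^*$. Every limit point of $\mathbf p_k$ then minimizes $Z$, and so equals $\mathbf p^*$. ∎

**Proof of Lemma 2.** We first show that for $\mathbf x\in\hat{\mathcal U}$ and $\|\mathbf w\|<\kappa$,

$$(\nabla Z(\mathbf x)+\mathbf w)'(\mathbf y-\mathbf x)\ge0\ \text{ for all }\mathbf y\in\hat{\mathcal U}\quad\Longrightarrow\quad\mathbf x=\mathbf p^*.\tag{8}$$

Taking $\mathbf y=\mathbf q(\mathbf x)$ and using Assumption 4 gives

$$\kappa\|\mathbf q(\mathbf x)-\mathbf x\|\le g(\mathbf x)\le\|\mathbf w\|\,\|\mathbf q(\mathbf x)-\mathbf x\|.$$

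Hence $\mathbf q(\mathbf x)=\mathbf x$, so $g(\mathbf x)=0$ and $\mathbf x=\mathbf p^*$ by Assumption 3.

For part 1, let $\|\mathbf w\|<\kappa$ and let $\mathbf x$ minimize $Z(\mathbf y)+\mathbf w'\mathbf y$ over $\hat{\mathcal U}$. Its first-order optimality condition is the premise of (8), so $\mathbf x=\mathbf p^*$. Thus $(\nabla Z(\mathbf p^*)+\mathbf w)'(\mathbf y-\mathbf p^*)\ge0$ for every such $\mathbf w$. Take the infimum over $\mathbf w$.

For part 2, if $\mathbf y\ne\mathbf p^*$, then (3) and part 1 give

$$(\boldsymbol\psi(\mathbf p)+\mathbf e)'(\mathbf y-\mathbf p^*)\ge\big(\kappa-K\|\mathbf p-\mathbf p^*\|-\|\mathbf e\|\big)\|\mathbf y-\mathbf p^*\|>0.$$

For part 3, the premise of (8) holds with $\mathbf x=\mathbf q(\mathbf p)$ and $\mathbf w=\nabla Z(\mathbf p)-\nabla Z(\mathbf x)$. Moreover $\|\mathbf w\|\le K\|\mathbf q(\mathbf p)-\mathbf p\|\le Kg(\mathbf p)/\kappa<\kappa$. Hence $\mathbf q(\mathbf p)=\mathbf p^*$, and Assumption 4 gives the claim. ∎

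**Proof of Theorem 3.** *Part 1.* The product $\pi_k$ has exact order $k^{-a}$, because $\log(1-a/j)=-a/j+O(j^{-2})$. So Assumptions 1 and 2 hold, and Theorem 2 gives $g(\mathbf p_k)\to0$ almost surely. By Lemma 1, $E\|\mathbf e_k\|^2=O(k^{a-\beta})$, which is summable. Hence $\mathbf e_k\to\mathbf 0$ almost surely.

*Part 2.* Put $\mathbf u=\mathbf p_{k_0}-\mathbf p^*$ and $g_0=g(\mathbf p_{k_0})$. By (4) and Lemma 2(3), $\|\mathbf u\|\le g_0/\kappa\le\nu/\kappa$, so $K\|\mathbf u\|+\vartheta<\kappa$. By Lemma 2(2), at every point of the segment from $\mathbf p^*$ to $\mathbf p_{k_0}$, the subproblem returns $\mathbf p^*$ for any gradient error of norm at most $\vartheta$. The iterates therefore never leave this segment. For $k\ge k_0$ we have $\hat{\mathbf q}_k=\mathbf p^*$ and

$$\mathbf p_k=\mathbf p^*+t_k\mathbf u,\qquad t_k=\prod_{j=k_0}^{k-1}\Big(1-\frac aj\Big)\le\Big(\frac{k_0}k\Big)^a.$$

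Let $f(s)=\nabla Z(\mathbf p^*+s\mathbf u)'\mathbf u$. The exact subproblem also returns $\mathbf p^*$ on the segment, so

$$g(\mathbf p_k)=t_kf(t_k),\qquad Z(\mathbf p_k)-Z(\mathbf p^*)=\int_0^{t_k}f(s)\,ds.\tag{9}$$

In particular $f(1)=g_0$. Set $\theta=1-C/a$. By (4), $K\|\mathbf u\|^2\le(K\nu/\kappa^2)g_0\le\theta g_0$. Using $1-s\le\log(1/s)$, we obtain for $0<s\le1$

$$f(s)\le g_0+K(1-s)\|\mathbf u\|^2\le g_0\big(1+\theta\log(1/s)\big)\le g_0s^{-\theta}.$$

The two quantities in (9) are thus at most $g_0t_k^{C/a}$ and $(a/C)g_0t_k^{C/a}$, respectively. This is (5).

*Part 3.* Take an admissible $k_0$. If $\mathbf u=\mathbf 0$, the iterates stay at $\mathbf p^*$. Otherwise $f(0)\ge\kappa\|\mathbf u\|>0$ by Lemma 2(1). Both quantities in (9) are then asymptotic to $f(0)t_k$, and $t_k=\pi_k/\pi_{k_0}$ has exact order $k^{-a}$. ∎

**Proof of Corollary 1.** This is only a comparison of constants. Since $\omega<1$ and $\vartheta\le\kappa/2$, both inequalities in (4) hold. Also $\beta>a+1$. So Theorem 3 applies, and (6) holds for every admissible $k_0\ge2$.

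Apart from the definitions of $K$ and $\delta$ and the stated requirements on $\omega$ and $\beta$, GL's conditions are

$$k_0\ge2a\Big(\frac{4KMTm}{\kappa^2}+\frac{KL\vartheta}\kappa\Big),\qquad k_0>C,\qquad k_0\ge\frac{a\rho}{\rho-1},$$

$$\frac{2a\varrho K\nu}{\kappa^2k_0}+\frac{2aKL\vartheta\varrho}{\kappa k_0^{1+\gamma}}+\frac\varrho{k_0^\gamma}\le(1-\omega)\nu,$$

$$\frac{M^2TN}{\vartheta^2\delta b\,\pi_{k_0}(\beta-\rho a-1)(k_0-1)^{\beta-1}}+\frac{M\sqrt{8mTN/(\delta b\,\pi_{k_0})}}{\varrho\big(\frac{\beta-\rho a}2-\gamma-1\big)(k_0-1)^{\beta/2-\gamma-1}}<\alpha.\tag{10}$$

All of them hold for large $k_0$, because $\pi_{k_0}$ has order $k_0^{-a}$ and $\beta>a+2\gamma+2$. With Theorem 3(1), this proves part 1.

For part 2, the condition $k_0\ge a\rho/(\rho-1)$ gives $-\log(1-a/j)\le\rho a/j$ for $j\ge k_0$. Hence $\pi_{k_0}/\pi_k\le(k/(k_0-1))^{\rho a}$. By Markov's inequality and Lemma 1,

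$$\mathbb P\Big(\sup_{k\ge k_0}\|\mathbf e_k\|>\vartheta\Big)\le\frac{M^2TN}{\vartheta^2\delta b\,\pi_{k_0}(k_0-1)^{\rho a}}\sum_{k\ge k_0}k^{\rho a-\beta}.$$

This is at most the first term of (10), and so is less than $\alpha$. Outside this event, $g(\mathbf p_{k_0})\le\nu$ makes $k_0$ admissible. ∎

**Note on an infeasible start.** Suppose $\mathbf p_1>\mathbf 0$ lies in $\mathcal P\setminus\hat{\mathcal U}$. Let $K$ bound the Hessian on $\mathcal P$, and extend $g$ to $\mathcal P$ by the same formula. The update rule keeps $\mathbf p_k$ within $\sqrt{2m}\,\pi_k$ of $\hat{\mathcal U}$, so the negative part of $g(\mathbf p_k)$ is $O(\pi_k)$. Since $\sum_k\epsilon_k\pi_k\le1$, its contribution to (7) can be absorbed into $r_k$. Since $\pi_k\to0$, all limit points are feasible. Theorem 2 therefore still holds. The proof of Lemma 2(2) is valid for $\mathbf p\in\mathcal P$. So under the hypotheses of Theorem 3, almost surely $\hat{\mathbf q}_k=\mathbf p^*$ for all large $k$, and $\|\mathbf p_k-\mathbf p^*\|=O(k^{-a})$.
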